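\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inner}{\,\lrcorner\,}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

\begin{center}
{\Large\bf The hyperbolic $BC_n$ Sutherland and the rational $BC_n$
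Ruijsenaars--Schneider--van Diejen models: duality from time reversal}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Pusztai's action-angle duality
between the hyperbolic $BC_n$ Sutherland and the rational $BC_n$
Ruijsenaars--Schneider--van Diejen models with three independent coupling
constants. The angle variables are written as logarithms of ratios of vector
lengths. The free flows translate them and time reversal changes their sign,
which forces the symplectic form to be canonical. One block determinant gives
the dual Lax matrix and the dual Hamiltonian, and the two Hamiltonians
together show that the duality map is bijective.
\end{abstract}

\section{Introduction}
\label{S1}

Two integrable many-particle systems are in action-angle duality if the
particle positions of each serve as action variables for the other.
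Ruijsenaars \cite{R} found such relations among the Calogero--Moser--Sutherland
and Ruijsenaars--Schneider models of type $A_n$. Pusztai \cite{P11,P12}
extended them to the root systems $C_n$ and $BC_n$, where the partner of the
hyperbolic Sutherland model is the rational Ruijsenaars--Schneider--van Diejen
(RSvD) model \cite{vD}. Our purpose is to give a simpler proof of the $BC_n$
result.

To describe the two systems, let
$\mfc=\{x\in\bR^n \mid x_1>\dots>x_n>0\}$, and fix real parameters with
\begin{equation}
\mu\neq0,\qquad \nu\neq0,\qquad \nu\kappa\geq0.
\label{parameters}
\end{equation}
The Sutherland model has phase space $\cP^S=\mfc\times\bR^n$, with coordinates
$(q,p)$, and Hamiltonian
\begin{equation}
H^S=\sum_{a}\left(\frac{p_a^2}{2}+\frac{g_1^2}{\sinh^2q_a}
+\frac{g_2^2}{\sinh^22q_a}\right)
+\sum_{a<b}\left(\frac{g^2}{\sinh^2(q_a-q_b)}
+\frac{g^2}{\sinh^2(q_a+q_b)}\right),
\label{HS}
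\end{equation}
where $g^2=\mu^2$, $g_1^2=\nu\kappa/2$ and $g_2^2=(\nu-\kappa)^2/2$. The range
(\ref{parameters}) produces exactly the non-negative triples with $g^2>0$ and
$g_1^2+g_2^2>0$. The RSvD model lives on a second copy
$\cP^R=\mfc\times\bR^n$, with coordinates $(\lambda,\theta)$. In terms of the
nowhere vanishing functions
\begin{equation}
z_a(\lambda)=-\left(1+\frac{\ri\nu}{\lambda_a}\right)
\prod_{b\neq a}\left(1+\frac{2\ri\mu}{\lambda_a-\lambda_b}\right)
\left(1+\frac{2\ri\mu}{\lambda_a+\lambda_b}\right),
\label{z}
\end{equation}
its Hamiltonian is
\begin{equation}
H^R=\sum_a\cosh(2\theta_a)\,|z_a(\lambda)|
\left(1+\frac{\kappa^2}{\lambda_a^2}\right)^{1/2}
+\frac{\nu\kappa}{4\mu^2}
\left(\prod_a\left(1+\frac{4\mu^2}{\lambda_a^2}\right)-1\right).
\label{HR}
\end{equation}

In \cite{P12} the two phase spaces are realized as global cross-sections in a
single symplectic reduction, the Sutherland one going back to \cite{FP}. The
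main result, Theorem 5 there, says that the reduced symplectic form is
$2\sum_a\dd\theta_a\wedge\dd\lambda_a$. Its proof refers to the method of
\cite{P11}, in which the Poisson brackets of two families of auxiliary
invariants are evaluated before and after reduction and then compared. That
method was also used for type $A_n$ in \cite{AFG}, and was written out for the
trigonometric $BC_n$ model in \cite{G}. Most of the labor goes into the
relations $\{\theta_a,\theta_b\}=0$. The construction of the RSvD
cross-section rests in addition on the analysis of the $C_n$ Lax matrices in
\cite{P10,P11}.

The argument closest to ours is due to Feh\'er and Marshall
\cite[Section 3.2]{FM}, who treat a Poisson--Lie deformation of the
trigonometric model on a dense open set. They read off the brackets involving
the actions from the free flows, and deduce from the Jacobi identity that the
brackets of the angles depend only on the actions. We take over these steps.
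To finish, they differentiate auxiliary invariants along a second Hamiltonian
vector field, corrected by a compensating gauge transformation, and use the
stability of the constraints under complex conjugation. We use complex
conjugation too, but as an anti-symplectic map, namely
$(q,p)\mapsto(q,-p)$. Then no further calculation is needed. Behind this lie
two standard facts: the fixed points of an anti-symplectic involution form a
Lagrangian submanifold, and angles measured from a Lagrangian section are
canonical (cf.\ \cite{D}).

We also shorten the construction of the cross-section. The spectral estimate
comes from the Cauchy--Schwarz inequality. The functions $z_a$ and the last
term of $H^R$ come from one rational function, which we find by adapting the
familiar comparison of characteristic polynomials under a rank-one
perturbation (see e.g.\ \cite{FA}). Finally, a properness argument shows that
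every $(\lambda,\theta)$ occurs, so we never have to check that the RSvD Lax
matrix is positive or that it belongs to $U(n,n)$.

Section \ref{S2} sets up the reduction and states the general facts we use.
In Section \ref{S3} we define $\lambda$ and $\theta$ on the Sutherland phase
space and find how they transform. Section \ref{S4} derives the RSvD model and
proves the main result, Theorem \ref{T6}. Its consequences are collected in
Section \ref{S5}. The setting and the explicit matrices are those of
\cite{P12}, but no lemma of \cite{P10,P11,P12} is assumed.

\section{Preliminaries}
\label{S2}

Put $N=2n$. The indices $a,b$ run from $1$ to $n$, and $j,l$ run from $1$ to
$N$. We write $a'=n+a$ and $(n+a)'=a$. Scalars stand for multiples of the
identity matrix where appropriate, and $\|\cdot\|$ is the Euclidean norm. For
$q,\lambda\in\bR^n$ we set $Q=\diag(q,-q)$ and
$\Lambda=\diag(\lambda,-\lambda)$, with diagonal entries $Q_j$ and
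$\Lambda_j$. Let
\[
C=\begin{bmatrix}0&\one_n\\ \one_n&0\end{bmatrix},\qquad
G=\{y\in GL(N,\bC)\mid y^*Cy=C\},\qquad K=G\cap U(N).
\]
The Lie algebra of $G\cong U(n,n)$ splits as $\mfg=\mfk\oplus\mfp$ into
anti-Hermitian and Hermitian parts, and $Y_+=(Y-Y^*)/2$ is the
$\mfk$-component of $Y$. The matrix $C$ commutes with $K$ and anticommutes
with $\mfp$. The diagonal elements of $K$ form the torus
$M=\{\diag(m,m)\mid m\in U(1)^n\}$.

Conjugation by the orthogonal involution
$R=2^{-1/2}\left[\begin{smallmatrix}\one_n&\one_n\\ \one_n&-\one_n
\end{smallmatrix}\right]$ turns $C$ into $\diag(\one_n,-\one_n)$, the group $K$
into $U(n)\times U(n)$, and the elements of $\mfp$ into the matrices
$\left[\begin{smallmatrix}0&Z\\ Z^*&0\end{smallmatrix}\right]$. Hence each
element of $\mfp$ is $K$-conjugate to $\diag(d,-d)$, where
$d_1\geq\dots\geq d_n\geq0$ are the singular values of its block $Z$. Together
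with the polar decomposition $G=K\exp(\mfp)$, this shows that every $y\in G$
lies in $Ke^QK$ for some $q_1\geq\dots\geq q_n\geq0$.

Next, consider the adjoint orbit
\[
\cO=\{\xi(V)\mid V\in\bC^N,\ V^*V=N,\ CV=-V\},\qquad
\xi(V)=\ri\mu(VV^*-\one_N)+\ri(\mu-\nu)C,
\]
of $K$. It has dimension $2n-2$ and carries the symplectic form
$\omega^\cO_\rho([X_1,\rho],[X_2,\rho])=\tr(\rho[X_1,X_2])$. The phase space to
be reduced is
\[
\cP^\ext=G\times\mfg\times\cO=\{(y,Y,\rho)\},\qquad
\omega^\ext=-\dd\tr(Yy^{-1}\dd y)+\omega^\cO .
\]
Hamiltonian vector fields are defined by $X_H\inner\omega=\dd H$. The group
$K\times K$ acts by the gauge transformations
\[
(\eta_L,\eta_R)\,.\,(y,Y,\rho)
=(\eta_Ly\eta_R^{-1},\ \eta_RY\eta_R^{-1},\ \eta_L\rho\eta_L^{-1}),
\]
with equivariant momentum map
$((yYy^{-1})_++\rho)\oplus(-Y_+-\ri\kappa C)$. The subgroup $U(1)_*$ of equal
scalar pairs acts trivially, and the traces of the two components add up to
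zero. So this is also a momentum map for $\cG=(K\times K)/U(1)_*$. Its zero
set $\mfL_0$ is given by
\begin{equation}
Y_+=-\ri\kappa C,\qquad \tilde Y_+=-\xi(V),\qquad
\text{where }\tilde Y=yYy^{-1},\ \rho=\xi(V).
\label{constraints}
\end{equation}
Since $CV=-V$, we have
$RV=\left[\begin{smallmatrix}0\\ v\end{smallmatrix}\right]$ with $v\in\bC^n$.
Thus (\ref{constraints}) says that
\begin{equation}
RYR=\begin{bmatrix}-\ri\kappa&Z\\ Z^*&\ri\kappa\end{bmatrix},\qquad
R\tilde YR=\begin{bmatrix}\ri\nu&T\\ T^*&\ri(2\mu-\nu)-\ri\mu vv^*\end{bmatrix}
\label{blocks}
\end{equation}
for some $n\times n$ matrices $Z$ and $T$.

We rely on two textbook results.
\begin{itemize}
\item[(A)] \emph{Symplectic reduction} \cite[Section 4.3]{AM}. Let a compact
group $\cG$ act on a symplectic manifold $\cP$ with an equivariant momentum
map, and suppose that it acts freely on the zero set. Then this set is an
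embedded submanifold, and a principal $\cG$-bundle over a manifold of
dimension $\dim\cP-2\dim\cG$. The restricted two-form descends to a symplectic
form on the base. The flow of an invariant Hamiltonian preserves the zero set
and projects to the flow of the induced Hamiltonian.
\item[(B)] \emph{Global inversion} \cite[Chapter 4]{Lee}. A proper local
diffeomorphism between non-empty connected manifolds is a covering map. Hence
it is a diffeomorphism if the target is simply connected.
\end{itemize}

\section{The hyperbolic $BC_n$ Sutherland model}
\label{S3}

\subsection{The phase space of the Sutherland model}

The Sutherland Lax matrix is
$L(q,p)=\left[\begin{smallmatrix}A&B\\ -B&-A\end{smallmatrix}\right]
-\ri\kappa C$, where, for $a\neq b$,
\begin{equation}
A_{aa}=p_a,\quad A_{ab}=\frac{-\ri\mu}{\sinh(q_a-q_b)},\quad
B_{aa}=\ri\,\frac{\nu+\kappa\cosh2q_a}{\sinh2q_a},\quad
B_{ab}=\frac{\ri\mu}{\sinh(q_a+q_b)}.
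\label{L}
\end{equation}
Let $E\in\bC^N$ have components $E_a=-E_{a'}=1$, and put
$\sigma^S(q,p)=(e^Q,L(q,p),\xi(E))$. The following lemma is standard
\cite{FP,P12}; we prove it for completeness.

\begin{LEMMA}
\label{L1}
The group $\cG$ acts freely on $\mfL_0$, and $\sigma^S$ induces a
symplectomorphism from $\cP^S$, equipped with
$\omega^S=2\sum_a\dd q_a\wedge\dd p_a$, onto $\mfL_0/\cG$. Moreover,
$\frac14\tr L^2=H^S$.
\end{LEMMA}

\begin{proof}
Any point of $\mfL_0$ can be gauged to have $y=e^Q$ with
$q_1\geq\dots\geq q_n\geq0$. Write $Y=X-\ri\kappa C$, where
$X=\left[\begin{smallmatrix}A&B\\ -B&-A\end{smallmatrix}\right]$ is for now an
arbitrary element of $\mfp$. The second constraint in (\ref{constraints})
becomes
\[
\sinh(Q_j-Q_l)X_{jl}=\ri\mu(\delta_{jl}-V_j\overline V_l)
+\ri(\nu-\mu+\kappa\cosh2Q_j)C_{jl}.
\]
The diagonal equations give $|V_j|=1$, so a pair $(m,m)$ with $m\in M$ brings
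$V$ to $E$. The right-hand side is then non-zero for all $j\neq l$, by
(\ref{parameters}). This forces $q\in\mfc$, and the solutions are exactly the
matrices (\ref{L}) with $p\in\bR^n$. Thus the image of $\sigma^S$ lies in
$\mfL_0$ and meets every orbit.

Suppose that $(\eta_L,\eta_R)$ maps $\sigma^S(q,p)$ to
$\sigma^S(\hat q,\hat p)$. Then $\eta_Re^{2Q}\eta_R^{-1}=e^{2\hat Q}$, whence
$q=\hat q$ and $\eta_L=\eta_R\in M$. As $\eta_LE$ is proportional to $E$, the
pair belongs to $U(1)_*$, and $p=\hat p$. So the action is free, and by (A) the
quotient has dimension $(8n^2+2n-2)-2(4n^2-1)=2n$. The smooth bijection
$\cP^S\to\mfL_0/\cG$ pulls the reduced form back to
$-\dd\tr(L\,\dd Q)=\omega^S$. It is therefore an immersion, and hence a
diffeomorphism.

Lastly, $L^2=X^2-\kappa^2$, so
$\frac14\tr L^2=\frac12\sum_{a,b}(|A_{ab}|^2+|B_{ab}|^2)-\frac12n\kappa^2$.
This equals $H^S$, because
$|B_{aa}|^2-\kappa^2=\nu\kappa\sinh^{-2}q_a+(\nu-\kappa)^2\sinh^{-2}2q_a$.
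\end{proof}

\subsection{The spectrum of the Lax matrix}

For $\lambda\in(0,\infty)^n$ define $h=h(\lambda)\in\exp(\mfp)$ by
\[
h=\exp\begin{bmatrix}0&\ri\phi\\ -\ri\phi&0\end{bmatrix},\qquad
\phi=\diag(\phi_1,\dots,\phi_n),\qquad \sinh2\phi_a=\kappa/\lambda_a .
\]
The exponent commutes with $M$ and anticommutes with $\Lambda$. Setting
$d_a=(\lambda_a^2+\kappa^2)^{1/2}$, we have
\begin{equation}
h^{\pm2}=(1+\kappa^2\Lambda^{-2})^{1/2}\mp\ri\kappa C\Lambda^{-1},\qquad
h\Lambda h^{-1}=h^2\Lambda=\diag(d,-d)-\ri\kappa C.
\label{h}
\end{equation}
Call a point of $\mfL_0$ \emph{diagonalized} if $Y=h\Lambda h^{-1}$ for some
$\lambda\in(0,\infty)^n$. At such a point put
\[
U=yh\in G,\qquad \Omega=U^*U>0,\qquad F=U^*V,
\]
so that $\tilde Y=U\Lambda U^{-1}$. Multiplying the constraint
$\tilde Y-\tilde Y^*=-2\xi(V)$ by $U^*$ on the left and by $U$ on the right, we
get
\begin{equation}
(2\ri\mu+\Lambda_j-\Lambda_l)\,\Omega_{jl}
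=2\ri\mu F_j\overline F_l+2\ri(\mu-\nu)C_{jl}.
\label{key}
\end{equation}
In particular, $|F_j|^2=\Omega_{jj}>0$.

\begin{LEMMA}
\label{L2}
Every gauge orbit in $\mfL_0$ contains a diagonalized point with
$\lambda\in\mfc$.
\end{LEMMA}

\begin{proof}
Start from $\sigma^S(q,p)$, and let $c$ and $s$ be the $n\times n$ diagonal
matrices with entries $\cosh q_a$ and $\sinh q_a$. Then
$Re^{\pm Q}R=\left[\begin{smallmatrix}c&\pm s\\ \pm s&c\end{smallmatrix}\right]$.
By (\ref{blocks}), the upper left block of $\tilde Y=e^QYe^{-Q}$, conjugated by
$R$, gives
\[
sZ^*c-cZs=\ri\nu+\ri\kappa(c^2+s^2).
\]
Evaluate both sides as quadratic forms on a vector $w\neq0$. Since
$\nu\kappa\geq0$ and $\nu\neq0$, the Cauchy--Schwarz inequality yields
\[
2\|Zsw\|\,\|cw\|\geq|\nu|\,\|w\|^2+|\kappa|\left(\|cw\|^2+\|sw\|^2\right)
>2|\kappa|\,\|sw\|\,\|cw\|.
\]
As $s$ is invertible, all singular values $d_a$ of $Z$ exceed $|\kappa|$. Put
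$\lambda_a=(d_a^2-\kappa^2)^{1/2}$, so that
$\lambda_1\geq\dots\geq\lambda_n>0$. By (\ref{h}), $Y$ is $K$-conjugate to
$h\Lambda h^{-1}$, and we may pass to a diagonalized point. If
$\lambda_a=\lambda_b$ for some $a\neq b$, then (\ref{key}) gives
$\Omega_{jl}=F_j\overline F_l$ for $j,l\in\{a,b\}$. This principal submatrix
has rank one, contradicting $\Omega>0$.
\end{proof}

\subsection{The angle variables and time reversal}

By Lemma \ref{L2}, at every point of $\mfL_0$ the matrix $Y$ has simple
spectrum $\{\pm\lambda_a\}$ with a unique $\lambda\in\mfc$. Let $u_j$ be a unit
eigenvector of $Y$ with eigenvalue $\Lambda_j$, and define
\begin{equation}
\theta_a=\frac12\ln\frac{\|yu_a\|}{\|yu_{a'}\|}.
\label{theta}
\end{equation}
The functions $\lambda_a$ and $\theta_a$ are gauge invariant, and they are
smooth because the spectrum is simple. Composing them with $\sigma^S$ gives a
smooth map
\begin{equation}
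\cS\colon\cP^S\to\cP^R,\qquad (q,p)\mapsto(\lambda,\theta).
\label{S}
\end{equation}

\begin{LEMMA}
\label{L3}
Let $X_b$ be the Hamiltonian vector field of $\lambda_b$ on
$(\cP^S,\omega^S)$, and let $\tau(q,p)=(q,-p)$. Then
\begin{equation}
\dd\lambda_a(X_b)=0,\qquad \dd\theta_a(X_b)=\tfrac12\delta_{ab},\qquad
\lambda\circ\tau=\lambda,\qquad \theta\circ\tau=-\theta.
\label{transformations}
\end{equation}
\end{LEMMA}

\begin{proof}
On tangent vectors $(yW_i,\delta_iY,0)$, $i=1,2$, the form $\omega^\ext$ takes
the value $\tr(W_1\delta_2Y-W_2\delta_1Y+Y[W_1,W_2])$. So for $r=1,\dots,n$ the
invariant Hamiltonian $\frac1{2r}\tr Y^{2r}$ generates the free flow
\[
t\mapsto(y\exp(tY^{2r-1}),\,Y,\,\rho).
\]
On $\mfL_0$ this flow fixes $\lambda$ and the $u_j$, and it multiplies $yu_j$ by
$\exp(t\Lambda_j^{2r-1})$. Hence it adds $t\lambda_a^{2r-1}$ to $\theta_a$. The
reduced Hamiltonian is $\frac1r\sum_b\lambda_b^{2r}$, with vector field
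$2\sum_b\lambda_b^{2r-1}X_b$. By (A),
\[
\sum_b\lambda_b^{2r-1}\dd\lambda_a(X_b)=0,\qquad
2\sum_b\lambda_b^{2r-1}\dd\theta_a(X_b)=\lambda_a^{2r-1}.
\]
The Vandermonde-type matrix $(\lambda_b^{2r-1})$ is invertible for
$\lambda\in\mfc$, and the first two relations follow.

The off-diagonal entries of $L$ are purely imaginary, so
$L(q,-p)=-\overline{L(q,p)}$. Thus $\overline u_j$ is a unit eigenvector of
$L(q,-p)$ with eigenvalue $-\Lambda_j=\Lambda_{j'}$. Since $y=e^Q$ is real,
$\tau$ preserves $\lambda$ and exchanges the numerator and the denominator in
(\ref{theta}).
\end{proof}

\section{The rational $BC_n$ RSvD model}
\label{S4}

\subsection{The Lax matrix and the Hamiltonian}

Following \cite{P12}, associate with $(\lambda,\theta)\in\cP^R$ the vector $\cF$
and the matrix $\cA$ given by
\begin{equation}
\cF_a=e^{\theta_a}|z_a|^{1/2},\qquad
\cF_{a'}=e^{-\theta_a}\overline z_a|z_a|^{-1/2},\qquad
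\cA_{jl}=\frac{2\ri\mu\cF_j\overline\cF_l+2\ri(\mu-\nu)C_{jl}}
{2\ri\mu+\Lambda_j-\Lambda_l}.
\label{cA}
\end{equation}
Whenever $\cA$ is positive definite, put
\begin{equation}
\sigma^R(\lambda,\theta)
=\left(\cA^{1/2}h^{-1},\ h\Lambda h^{-1},\ \xi(\cA^{-1/2}\cF)\right).
\label{sigmaR}
\end{equation}

\begin{LEMMA}
\label{L4}
If a point of $\mfL_0$ has invariants $(\lambda,\theta)$, then
$\cA(\lambda,\theta)$ is a positive definite element of $G$, and the point is
gauge equivalent to $\sigma^R(\lambda,\theta)$.
\end{LEMMA}

\begin{proof}
We may take the point to be diagonalized, with $\lambda\in\mfc$. Introduce
\[
\chi(x)=\prod_a(x^2-\lambda_a^2)=\det(x+\tilde Y),\qquad
\psi(x)=\sum_j\frac{F_j\overline F_{j'}}{x-\Lambda_j}.
\]
We have $V^*U=F^*$ and $U^{-1}V=CU^*CV=-CF$. Therefore
$V^*(x+\tilde Y)^{-1}V=-\psi(x)$, and for every scalar $t$
\[
\det(x+\tilde Y+tVV^*)=\chi(x)(1-t\psi(x)).
\]
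We compute the same determinant from (\ref{blocks}). The upper left block is
the scalar $x+\ri\nu$, so
\begin{align*}
\chi(x)(1-t\psi(x))
&=\det\left(W(x)+(t-\ri\mu)(x+\ri\nu)vv^*\right)\\
&=D_0(x)+(t-\ri\mu)(x+\ri\nu)D_1(x),
\end{align*}
where
\[
W(x)=(x+\ri\nu)(x+2\ri\mu-\ri\nu)-T^*T,\qquad
D_0=\det W,\qquad D_1=v^*\operatorname{adj}(W)v.
\]
The coefficient of $t$ gives $\chi\psi=-(x+\ri\nu)D_1$. To find $D_1$, note that
$W$, and with it $D_0$ and $D_1$, is unchanged by $x\mapsto-x-2\ri\mu$, while
$\chi$ is even. Setting $t=0$, we thus obtain both
\[
\chi(x)=D_0-\ri\mu(x+\ri\nu)D_1\quad\text{and}\quad
\chi(x+2\ri\mu)=D_0+\ri\mu(x+2\ri\mu-\ri\nu)D_1 .
\]
Subtraction gives $\chi(x+2\ri\mu)-\chi(x)=2\ri\mu(x+\ri\mu)D_1$, and hence
\begin{equation}
\psi(x)=\frac{x+\ri\nu}{2\ri\mu(x+\ri\mu)}
\left(1-\frac{\chi(x+2\ri\mu)}{\chi(x)}\right).
\label{psi}
\end{equation}
Taking the residue at $x=\lambda_a$, we find
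\begin{equation}
F_a\overline F_{a'}
=-\frac{\lambda_a+\ri\nu}{2\ri\mu(\lambda_a+\ri\mu)}\cdot
\frac{2\ri\mu(2\lambda_a+2\ri\mu)}{2\lambda_a}
\prod_{b\neq a}\frac{(\lambda_a+2\ri\mu)^2-\lambda_b^2}
{\lambda_a^2-\lambda_b^2}=z_a .
\label{product}
\end{equation}

The columns of $h$ are eigenvectors of $Y$, and by (\ref{h}) the columns $a$
and $a'$ have equal length. So (\ref{theta}) reads
\begin{equation}
e^{2\theta_a}=(\Omega_{aa}/\Omega_{a'a'})^{1/2}=|F_a|/|F_{a'}|.
\label{ratio}
\end{equation}
The gauge transformation $(\one_N,m)$ with $m\in M$ fixes $Y$ and replaces $F$
by $mF$, so we can arrange that $F_a>0$ for all $a$. Now (\ref{product}) and
(\ref{ratio}) give $F=\cF$, and (\ref{key}) gives $\Omega=\cA$. Finally,
$U=\eta\cA^{1/2}$ with $\eta\in K$ by the polar decomposition. Then
$\eta^{-1}V=\cA^{-1/2}\cF$, so $(\eta^{-1},\one_N)$ takes our point to
$\sigma^R(\lambda,\theta)$.
\end{proof}

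\begin{LEMMA}
\label{L5}
On $\mfL_0$ we have $\frac12\tr(y^*y)=H^R(\lambda,\theta)$.
\end{LEMMA}

\begin{proof}
Both sides are gauge invariant, so we work at a diagonalized point. By
(\ref{product}) and (\ref{ratio}), $\Omega_{aa}=e^{2\theta_a}|z_a|$ and
$\Omega_{a'a'}=e^{-2\theta_a}|z_a|$. Hence (\ref{h}) gives
\[
\frac12\tr(y^*y)=\frac12\tr(h^{-2}\Omega)
=\sum_a\cosh(2\theta_a)|z_a|\left(1+\frac{\kappa^2}{\lambda_a^2}\right)^{1/2}
+\frac{\ri\kappa}{2}\sum_j\frac{\Omega_{jj'}}{\Lambda_j}.
\]
Put $l=j'$ in (\ref{key}), divide by $2\ri\mu\Lambda_j$, and sum over $j$. Since
$\sum_j\Lambda_j^{-1}=0$ and $\sum_j\Omega_{jj'}=\tr(UCU^*)=\tr C=0$, the
result is
\[
\sum_j\frac{\Omega_{jj'}}{\Lambda_j}
=\sum_j\frac{F_j\overline F_{j'}}{\Lambda_j}=-\psi(0)
=\frac{\nu}{2\ri\mu^2}
\left(\prod_a\left(1+\frac{4\mu^2}{\lambda_a^2}\right)-1\right),
\]
where the last step uses (\ref{psi}). This yields (\ref{HR}).
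\end{proof}

\subsection{The phase space of the RSvD model}

We can now prove Theorem 5 of \cite{P12}, together with the global
parametrization on which its statement depends.

\begin{THEOREM}
\label{T6}
Assume (\ref{parameters}). The matrix $\cA(\lambda,\theta)$ is a positive
definite element of $G$ for every $(\lambda,\theta)\in\cP^R$, and
\[
\Upsilon^R\colon\cP^R\times\cG\to\mfL_0,\qquad
(\lambda,\theta,\gamma)\mapsto\gamma\,.\,\sigma^R(\lambda,\theta)
\]
is a diffeomorphism. Under the resulting identification
$\mfL_0/\cG\cong\cP^R$, the reduced symplectic form is
\[
\omega^R=2\sum_a\dd\theta_a\wedge\dd\lambda_a .
\]
The map $\cS$ is the symplectomorphism $(\cP^S,\omega^S)\to(\cP^R,\omega^R)$
relating the two models of the quotient, and for $(\lambda,\theta)=\cS(q,p)$
\begin{equation}
H^S(q,p)=\frac12\sum_a\lambda_a^2,\qquad
H^R(\lambda,\theta)=\sum_a\cosh2q_a .
\label{energies}
\end{equation}
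\end{THEOREM}

\begin{proof}
The relations (\ref{energies}) follow from Lemmas \ref{L1}, \ref{L2} and
\ref{L5}.

\emph{The map $\cS$ is a diffeomorphism.} By (\ref{transformations}) the vector
fields $X_b$ are pointwise independent, and so are the forms
$\dd\lambda_b=X_b\inner\omega^S$. Evaluating a linear relation among the
$\dd\lambda_a$ and $\dd\theta_a$ on the $X_b$ shows that no $\dd\theta_a$ occurs
in it. Hence $\cS$ is a local diffeomorphism. On the preimage of a compact
subset of $\cP^R$, both $H^S$ and $q_1$ are bounded, by (\ref{energies}). All
terms of (\ref{HS}) are non-negative, with $g^2>0$ and $g_1^2+g_2^2>0$. So on
this preimage $p$ is bounded, and $q_a-q_{a+1}$ and $q_n$ are bounded away from
zero. The preimage is also closed, hence compact. Thus $\cS$ is proper. Both
phase spaces are convex, and (B) applies.

\emph{The map $\cS$ is symplectic.} Use $(\lambda,\theta)$ as global coordinates
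on $\cP^S$, and consider the closed form
\[
\beta=\omega^S-2\sum_a\dd\theta_a\wedge\dd\lambda_a .
\]
By (\ref{transformations}) we have $X_b=\frac12\partial/\partial\theta_b$, so
$X_b\inner\beta=\dd\lambda_b-\dd\lambda_b=0$. By Cartan's formula the Lie
derivative of $\beta$ along $X_b$ vanishes as well. Therefore
\[
\beta=\sum_{a<b}\beta_{ab}(\lambda)\,\dd\lambda_a\wedge\dd\lambda_b .
\]
Since $\tau$ fixes $\lambda$, this shows that $\tau^*\beta=\beta$. But $\tau$
changes the sign of $\omega^S$, and by (\ref{transformations}) it changes the
sign of $\sum_a\dd\theta_a\wedge\dd\lambda_a$. So $\tau^*\beta=-\beta$, and
$\beta=0$.

\emph{The cross-section.} As $\cS$ is onto, Lemma \ref{L4} applies to every
$(\lambda,\theta)\in\cP^R$. Thus $\cA$ is everywhere a positive definite element
of $G$, and $\sigma^R(\lambda,\theta)$ lies on the orbit of
$\sigma^S(\cS^{-1}(\lambda,\theta))$. The map $\sigma^R$ is smooth by
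(\ref{cA}) and (\ref{sigmaR}). If we identify $\mfL_0/\cG$ with $\cP^R$ by means
of Lemma \ref{L1} and $\cS$, then $\sigma^R$ is a smooth global section of the
principal bundle $\mfL_0\to\cP^R$. Hence $\Upsilon^R$ is a diffeomorphism, and
the reduced form is $(\cS^{-1})^*\omega^S=\omega^R$.
\end{proof}

\section{Discussion}
\label{S5}

Theorem \ref{T6} contains the action-angle duality. By (\ref{energies}), the
Darboux coordinates $(\lambda,\theta)$ are action-angle variables for the
Sutherland model, and $(q,p)$ are action-angle variables for the RSvD model.
In these variables the two flows are
\[
(\lambda_a,\theta_a)\mapsto(\lambda_a,\ \theta_a+\tfrac12t\lambda_a)
\qquad\text{and}\qquad
(q_a,p_a)\mapsto(q_a,\ p_a-t\sinh2q_a),
\]
respectively. The same coordinates serve for all the commuting Hamiltonians
considered in \cite{P12}. Indeed, $L(q,p)$ is $G$-conjugate to $\Lambda$, so
every $G$-invariant function of $Y$ reduces to a function of $\lambda$.
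Likewise, $\cA^{1/2}h^{-1}\in Ke^QK$, so every $K\times K$-invariant function of
$y$ reduces to a function of $q$. In particular, the RSvD Lax matrix
$h^{-1}\cA h^{-1}$ is $K$-conjugate to $e^{2Q}$, and its spectrum is conserved
by the RSvD flow.

The proof covers the whole range (\ref{parameters}), without the auxiliary
condition $\nu\neq2\mu$ of \cite[Lemmas 1 and 4]{P12}. The sign condition
$\nu\kappa\geq0$ was used to keep the particles away from the wall $q_n=0$ and
to make the spectrum of $L$ real. As in \cite{P12}, the case $\nu\kappa<0$ is
not treated.

The explicit form of $\cA$ and $z_a$ entered the proof of $\beta=0$ only by way
of the global coordinates. What that step requires is a system of angles that
are translated by the flows of the actions and are odd under an
anti-symplectic involution fixing the actions. It may therefore be useful in
other dual pairs whose constraints are compatible with complex conjugation.

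\end{document}
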